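\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Definition,style=definition,numbered=no]{defn}
\declaretheorem[name=Conjecture,numbered=no]{conj}
\DeclareMathOperator{\bn}{bn}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}

\title{\MakeUppercase{Short proofs for the basis number of embedded graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{basis number} at most $k$ if its cycle space has a basis that uses no edge more than $k$ times. Lehner and Miraftab settled a conjecture of Schmeichel by proving that non-planar graphs on the torus or the Klein bottle have basis number $3$. We give a short proof whose only geometric ingredient is a count of faces by Euler's formula. We also give a short proof of the bound $\mathcal O(\log g)$ for graphs of genus $g$, which is Knauer's sharpening of their bound $\mathcal O(\log^2 g)$.
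\end{abstract}

\section{Introduction}

The \emph{cycle space} $\C(G)$ of a graph $G=(V,E)$ consists of the edge sets in which every vertex has even degree. With symmetric difference as addition, it is a vector space over $\mathbb F_2$, and its bases are called \emph{cycle bases}. Planarity can be read off from this space.

\begin{lem}[Mac Lane's criterion \cite{maclane}]\label{lem:maclane}
The planar graphs are exactly the graphs having a cycle basis that uses each edge at most twice.
\end{lem}

This led Schmeichel to the following parameter.

\begin{defn}[\cite{schmeichel}]
The \emph{load} of an edge in a family of edge sets is the number of members containing it. The \emph{basis number} $\bn(G)$ is the least $k\ge 0$ such that, in some cycle basis of $G$, all loads are at most $k$.
\end{defn}

Schmeichel obtained the bound $2g+2$ for graphs of orientable genus $g$, and expected that one can do better on the torus.

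\begin{conj}[\cite{schmeichel}]
Non-planar toroidal graphs have basis number $3$.
\end{conj}

Lehner and Miraftab confirmed this, and treated the Klein bottle as well. Our main purpose is to give a simpler proof of their theorem.

\begin{restatable}[Lehner and Miraftab \cite{LM}]{thm}{lowgenus}\label{thm:low}
If a non-planar graph $G$ embeds on a surface of Euler characteristic $0$, then $\bn(G)=3$.
\end{restatable}

The proof in \cite{LM}, the only earlier one that we know of, adds two elements of $\C(G)$ to the face boundaries and arranges that their common edges lie on one face. It does so by cutting the surface open to a hexagon and analysing how the faces meet the six sides. We keep the plan of adding two elements and discarding a face, but we find the two elements without looking at the surface. After a routine reduction to $3$-edge-connected graphs, we choose the first to be a cycle that is edge-disjoint from a spanning tree, and the second to be a fundamental cycle of that tree. They then share at most one edge. The first cycle comes from an edge version of Tutte's theorem on peripheral cycles \cite{tutte}, which we prove in a few lines.

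For surfaces of genus $g$, Lehner and Miraftab proved the bound $\mathcal O(\log^2 g)$. Knauer \cite{knauer} improved it to the optimal order $\mathcal O(\log g)$. We give a short proof of this as well, with explicit constants.

\begin{restatable}{thm}{highgenus}\label{thm:high}
If $G$ embeds on a surface $\Sigma$ with $\gamma=2-\chi(\Sigma)\ge1$, then $\bn(G)\le 5\lceil\log\gamma\rceil+6$. In particular, graphs of orientable or non-orientable genus $g\geq 2$ have basis number $\mathcal O(\log g)$.
\end{restatable}

Knauer first obtains a random cycle basis with small expected loads, either from a theorem of Rizzi \cite{rizzi} by linear programming duality or from a construction of Freedman and Hastings \cite{FH}. He then applies the swap rounding and concentration bounds of Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}. Long, Pettie and Saranurak \cite{LPS} derandomised this argument using an exponential potential. We use Rizzi's theorem, whose proof we include, and the same potential. However, we simply take a basis that minimises the potential, so that no duality, probability or rounding is needed.

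\section{Preliminaries}

Graphs are finite and may have loops and parallel edges. We identify a cycle with its edge set, and $\log$ has base $2$. If $G$ is connected, then the fundamental cycles of any spanning tree form a cycle basis, so $\C(G)$ has dimension $\beta(G)=|E|-|V|+1$. Since every spanning family contains a basis, we can bound $\bn(G)$ by exhibiting a spanning family with small loads.

Surfaces are compact, connected and without boundary. The \emph{Euler genus} of a surface $\Sigma$ is $2-\chi(\Sigma)$. It equals $2g$ for the orientable surface of genus $g$, and $g$ for the non-orientable one. In the proofs, embedded graphs are connected and all faces are open discs. This is no restriction for upper bounds: the basis number of a graph is the maximum over its components, and a connected graph drawn on a surface of Euler genus $\gamma$ has such an embedding on a surface of Euler genus at most $\gamma$ \cite[Section~3.4]{MT}.

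The \emph{boundary} of a face $f$ is the set of edges that have $f$ on exactly one side. It is the sum modulo $2$ of the edges of the closed walk around $f$, so it belongs to $\C(G)$. Every edge lies in the boundaries of at most two faces. The next fact is standard (compare \cite{RS}).

\begin{lem}\label{lem:faces}
Let $G$ be embedded on a surface of Euler genus $\gamma$. The span $W$ of the face boundaries has codimension $\gamma$ in $\C(G)$, and $W$ is still spanned if any one face is omitted.
\end{lem}

\begin{proof}
Let $F$ be the set of faces. The sum of the boundaries of the faces in $S\subseteq F$ consists of the edges with a face of $S$ on exactly one side. As the dual graph is connected, this sum is zero precisely when $S=\emptyset$ or $S=F$. Hence any $|F|-1$ of the boundaries form a basis of $W$. By Euler's formula, the codimension is $(|E|-|V|+1)-(|F|-1)=\gamma$.
\end{proof}

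We call a connected graph \emph{$3$-edge-connected} if it has no edge cut of size $1$ or $2$; this includes graphs with one vertex. Small cuts are removed by the usual series reduction.

\begin{lem}\label{lem:series}
Let $G$ be connected, and let $e$ belong to an edge cut $\{e\}$ or $\{e,e'\}$. Then $z\mapsto z\setminus\{e\}$ is an isomorphism from $\C(G)$ to $\C(G/e)$, and $\bn(G/e)=\bn(G)$.
\end{lem}

\begin{proof}
As $e$ is not a loop, it lies in a spanning tree $T$. The map is linear and takes the fundamental cycles of $T$ to those of $T/e$, so it is an isomorphism. It preserves the load of every edge other than $e$. Each element of $\C(G)$ meets each cut in an even number of edges, so the load of $e$ is either $0$ or the load of $e'$.
\end{proof}

Contracting a non-loop edge of an embedded graph gives a graph embedded on the same surface. Thus, by repeated contraction, we can make $G$ $3$-edge-connected without changing $\bn(G)$, $\beta(G)$ or the surface.

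\section{Basis number on surfaces of low genus}

Tutte \cite{tutte} proved that the cycle space of a simple $3$-connected graph is spanned by the induced cycles whose vertex sets do not separate the graph. The following lemma is the edge analogue. We do not claim it as new, and its proof is the classical rerouting argument for non-separating cycles (see also \cite{TT}).

\begin{lem}\label{lem:tree}
Let $G$ be $3$-edge-connected, and let $W$ be a proper subspace of $\C(G)$. Then some cycle $x\notin W$ is edge-disjoint from some spanning tree of $G$.
\end{lem}

\begin{proof}
Choose a cycle $x\notin W$ and a tree $T\subseteq G$ edge-disjoint from $x$, with $T$ as large as possible. Such pairs exist, since the cycles span $\C(G)$ and $T$ may be a single vertex. Suppose that $T$ is not spanning. By maximality,
\begin{equation}\label{eq:max}
\text{every edge with exactly one end in $T$ belongs to $x$.}
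\end{equation}
There is such an edge, so $x$ has vertices both inside and outside $T$. Let $R$ be a component of $x-V(T)$. Then $R$ is a path, possibly a single vertex, and the two edges $e_1,e_2$ of $x$ that leave $R$ have their other ends in $T$.

Since $G-\{e_1,e_2\}$ is connected, it contains a shortest path $Q$ from $R$ to $x-V(R)$. This path meets $x$ only in its ends. It has no edge in $x$, because $e_1$ and $e_2$ are the only edges of $x$ joining $R$ to $x-V(R)$. As $Q$ starts outside $T$, it follows from \eqref{eq:max} that $Q$ never reaches $T$.

The ends of $Q$ divide $x$ into two paths, one containing $e_1$ and the other containing $e_2$. Adding $Q$ to each gives cycles $x_1\ni e_1$ and $x_2\ni e_2$ with $x_1+x_2=x$. At least one of them lies outside $W$, say $x_1$. But $x_1$ is edge-disjoint from the larger tree $T+e_2$, a contradiction.
\end{proof}

\lowgenus*

\begin{proof}
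Lemma~\ref{lem:maclane} gives $\bn(G)\ge3$. We show that $\bn(G)\le3$ for every graph $G$ embedded on a surface of Euler genus $\gamma\le2$. By Lemma~\ref{lem:series}, we may assume that $G$ is $3$-edge-connected. By Lemma~\ref{lem:faces}, the span $W$ of the face boundaries has codimension $\gamma$. If $\gamma\le1$, then the face boundaries and at most one further cycle span $\C(G)$, and we are done.

Let $\gamma=2$. By Lemma~\ref{lem:tree}, there are a cycle $x\notin W$ and a spanning tree $T$ edge-disjoint from $x$. The fundamental cycles of $T$ span $\C(G)$, so one of them, say $y$, lies outside the span of $W\cup\{x\}$. Then $x$, $y$ and the face boundaries span $\C(G)$. If $e$ denotes the edge of $y$ that is not in $T$, then
\[
x\cap y\subseteq\{e\}.
\]
Thus every edge other than $e$ has load at most $3$ in this family. If $e$ has load $4$, discard one of the two faces whose boundaries contain it. The remaining family still spans $\C(G)$ by Lemma~\ref{lem:faces}, and all its loads are at most $3$.
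\end{proof}

\section{Basis number on surfaces of higher genus}

Fix an integer $b\ge1$, and put $L=2\lceil\log b\rceil+2$. A $3$-edge-connected graph with $\beta(G)\le b$ satisfies
\begin{equation}\label{eq:size}
|V|\le 2b\qquad\text{and}\qquad |E|\le 3b.
\end{equation}
This is clear if $|V|=1$. Otherwise all degrees are at least $3$, so $|V|/2\le |E|-|V|<b$.

For edge weights $w$ and an edge set $z$, write $w(z)=\sum_{e\in z}w(e)$. The next lemma and its proof are due to Rizzi; we state it in terms of $\beta(G)$.

\begin{lem}[{\cite{rizzi}; see also \cite[Theorem~4.4]{survey}}]\label{lem:rizzi}
Let $G$ be connected with $\beta(G)\le b$, and let $w\colon E\to[0,\infty)$. Then $G$ has a cycle basis $\B$ with $\sum_{z\in\B}w(z)\le L\,w(E)$.
\end{lem}

\begin{proof}
We use induction on $|E|$, the case $\beta(G)=0$ being trivial. If $G$ has a cut $\{e\}$ or $\{e,e'\}$, contract $e$, and in the second case add its weight to that of $e'$. The total weight does not increase, and the isomorphism of Lemma~\ref{lem:series} preserves weights, so induction applies.

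Now let $G$ be $3$-edge-connected. We claim that it has a cycle $z$ of length at most $L$. If $|V|=1$, take a loop. Otherwise, if there were no such cycle, then at least $3\cdot2^{L/2-1}\ge3b$ paths of length $L/2$ would start at any given vertex, and they would have distinct ends. This contradicts \eqref{eq:size}.

Let $e$ be a heaviest edge of $z$, so that $w(z)\le L\,w(e)$. Adding $z$ to the cycle basis of $G-e$ given by induction yields the required basis.
\end{proof}

Lemma~\ref{lem:rizzi} bounds a weighted average of the loads. An exchange argument turns this into a bound on the largest load.

\begin{lem}\label{lem:betti}
If $G$ is connected and $\beta(G)\le b$, then $\bn(G)\le5\lceil\log b\rceil+4$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:series}, we may assume that $G$ is $3$-edge-connected. Choose a cycle basis $\B$ whose loads $\ell(e)$ minimise the potential $\sum_e2^{\ell(e)}$. Put $w(e)=2^{\ell(e)}$, and let $\B'$ be the basis given by Lemma~\ref{lem:rizzi} for these weights.

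The matrix expressing $\B'$ in terms of $\B$ is invertible, so some term in the expansion of its determinant is non-zero. Hence there is a bijection $z\mapsto z'$ from $\B$ to $\B'$ such that $z$ occurs in the expression for $z'$. For each $z$, replacing $z$ by $z'$ in $\B$ therefore gives another basis. (This is the linear case of Brualdi's exchange theorem \cite{brualdi}.) The replacement doubles the terms of the potential on $z'\setminus z$ and halves those on $z\setminus z'$. By minimality,
\[
0\le w(z'\setminus z)-\tfrac12w(z\setminus z')\le w(z')-\tfrac12w(z).
\]
Summing over $z\in\B$ gives
\[
\sum_e\ell(e)2^{\ell(e)}=\sum_{z\in\B}w(z)\le2\sum_{z'\in\B'}w(z')\le2L\sum_e2^{\ell(e)}.
\]
With $t(e)=\ell(e)-2L$, this reads $\sum_e t(e)2^{t(e)}\le0$. Since $t2^t\ge-\frac12$ for every integer $t$, each term of this sum is at most $|E|/2$, which is less than $2b$ by \eqref{eq:size}. Thus $t(e)\le\lceil\log b\rceil$, and $\ell(e)\le2L+\lceil\log b\rceil=5\lceil\log b\rceil+4$ for every edge $e$.
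\end{proof}

The passage to surfaces is the one used in \cite{LM} and \cite{knauer}.

\highgenus*

\begin{proof}
Let $T$ be a spanning tree of $G$. By Lemma~\ref{lem:faces}, the face boundaries together with at most $\gamma$ fundamental cycles of $T$ span $\C(G)$. The union $H$ of $T$ and these cycles is connected and has $\beta(H)\le\gamma$. The face boundaries together with any cycle basis of $H$ span $\C(G)$, so Lemma~\ref{lem:betti} gives
\[
\bn(G)\le\bn(H)+2\le5\lceil\log\gamma\rceil+6.
\]
The final assertion follows from $\gamma\le2g$.
\end{proof}

\end{document}
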